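\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\bE}{\mathbb E}
\newcommand{\vA}{\mathbf A}
\newcommand{\vX}{\mathbf X}
\newcommand{\vE}{\mathbf E}
\newcommand{\vZ}{\mathbf Z}
\newcommand{\vS}{\mathbf S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\sh}{\mathsf h}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{The Optimal Equivocation in Secure Transmission of Sources with Side
Information Cannot Be Approximated Within Any Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

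\begin{abstract}
This paper studies the secure transmission of a memoryless source over a memoryless wiretap channel, with side information at the receivers. An encoder (Alice) must convey the source to a legitimate receiver (Bob) while keeping the equivocation rate at an eavesdropper (Eve) as large as possible. Villard, Piantanida and Shamai found the optimal trade-off when Bob has less noisy side information, and when Eve has a less noisy channel. They left open the case where Bob has the better channel and Eve the better side information. It is proved here that this case has no computable solution, even an approximate one: whatever the constant $L$, no algorithm determines the optimal equivocation rate up to a factor $L$ and an additive error of $L$ bits. This already holds for lossless transmission of a uniform source over a noiseless main channel, with matched bandwidth and no side information at Bob. Hence every single-letter or finite-letter bound with computable cardinality bounds, inner or outer, is off by an unbounded factor, and the blocklength needed to reach any fixed fraction of the optimum exceeds every computable function. The core of the proof is a converse theorem. It shows that, for a family of systems, an analog scheme that merely interleaves parts of the source symbols is essentially optimal among all codes. The search for the best interleaver is then shown to encode the halting problem.
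\end{abstract}

\section{Introduction}

Suppose that a node (Alice) observes a random source and describes it to a second node (Bob) over a channel which a third node (Eve) can overhear. Each receiver may also hold its own noisy measurement of the source. Alice has to meet a distortion requirement at Bob, and among the codes that do so she looks for the one that leaves Eve most uncertain. All alphabets are finite, and nothing in the system has memory.

The two halves of this problem are well understood. Following Shannon~\cite{shannon}, the channel half was solved by Wyner~\cite{wyner} and by Csisz\'ar and K\"orner~\cite{ck}. The source half was introduced by Prabhakaran and Ramchandran~\cite{pr} and solved by Villard and Piantanida~\cite{vp}. For the joint problem, Merhav~\cite{merhav} proved a separation theorem when both of Eve's observations are degraded versions of Bob's. Villard, Piantanida and Shamai~\cite{vps} then formulated the general model. They gave an outer bound on the \emph{rate-distortion-equivocation region}, together with a digital and a hybrid digital/analog inner bound, and proved the digital scheme optimal in three of the four cases of Table~\ref{tab}. In the fourth case they showed that uncoded transmission can beat it, solved a Gaussian instance by hybrid coding, and suggested that further schemes would be needed in general.

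Behind such questions lies the hope, discussed by K\"orner~\cite{korner}, that the limits of a memoryless system can be expressed in a computable form. Particular single-letter bounds can fail, as Huang, Liu and Liu recently showed for Marton's region~\cite{hll}, but this leaves room for better ones. Uncomputability is known for channels with memory~\cite{epg,bsp}, and Agarwal~\cite{agarwal} used it to exclude finite-letter formulas for them. It is also known for an entanglement-assisted covert capacity~\cite{mestel}. For network coding and entropy regions, Li~\cite{li}, K\"uhne and Yashfe~\cite{ky} and Yashfe~\cite{yashfe} proved that exact feasibility or membership is undecidable. These last results involve many variables, and they do not exclude approximation to any prescribed accuracy.

In this paper, we show that the fourth case of Table~\ref{tab} cannot be solved, even up to an arbitrary constant factor. The result holds in the setting of the counterexample of~\cite[Section~V]{vps}, apart from the size of the alphabets and the choice of Eve's two channels. There, Alice's only freedom is essentially to choose a bijection between source sequences and input sequences. We design Eve's observations so that every good bijection is close to an interleaver, and so that the equivocation counts certain short cycles of this interleaver. Maximizing such counts is undecidable, by the theorem of Bowen, Chapman, Lubotzky and Vidick on subgroup tests~\cite{bclv,bcv}, which builds on $\mathsf{MIP}^*=\mathsf{RE}$~\cite{mip}. The other external tools are the theorem of Friedgut, Kalai and Naor~\cite{fkn} and Marton's transportation inequality~\cite{marton}.

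The paper is laid out as follows. Section~\ref{sec:def} recalls the model and states the main result. Section~\ref{sec:inter} introduces the interleaved analog scheme and the systems for which it is optimal. That optimality is proved in Section~\ref{sec:proof2}, and the main result in Section~\ref{sec:proof1}. Section~\ref{sec:summary} closes with what remains open.

\begin{table}[!ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c||c|c}
 & Bob has better side information & Eve has better side information\\\hline\hline
Bob has the better channel & single-letter \cite[Prop.~1]{vps} & \textbf{not approximable (Theorem~\ref{th:main})}\\\hline
Eve has the better channel & single-letter \cite[Prop.~1]{vps} & single-letter \cite[Prop.~2]{vps}
\end{tabular}
\caption{Status of the problem when the side informations and the channels are ordered.}
\label{tab}
\end{table}

\subsection*{Notation}

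We write $[n]=\{1,\dots,n\}$ and $[x]_+=\max\{0,x\}$. Entropies are in bits. Complement and symmetric difference of sets are written $\cI^c$ and $\cI\sd\cI'$. For a family $(S_i)$ and a possibly random index set $\cI$, the symbol $S_\cI$ denotes the set $\cI$ \emph{together with} the values $(S_i)_{i\in\cI}$. For a subgraph $C$, $|C|$ is its number of edges, and a single vertex counts as a subtree.

\section{Problem Definition and Main Result}
\label{sec:def}

\subsection{Problem Definition}

We use the model of~\cite{vps}. Alice, Bob and Eve observe the components $A^n$, $B^n$ and $E^n$ of an i.i.d.\ source with law $p(abe)$. A memoryless channel $p(yz|x)$ leads from Alice to Bob and Eve. An $(n,m)$-code consists of a stochastic encoder $A^n\mapsto X^m$ and a decoder $(B^n,Y^m)\mapsto\hat A^n$, and $d$ is a per-symbol distortion measure.

\begin{definition}[Achievability]
The region $\cR^*$ is the set of triples $(k,D,\Delta)$ such that, for every $\varepsilon>0$, some $(n,m)$-code satisfies
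\[
\frac mn\le k+\varepsilon,\qquad
\bE\,d(A^n,\hat A^n)\le D+\varepsilon,\qquad
\frac1nH(A^n|E^nZ^m)\ge\Delta-\varepsilon .
\]
\end{definition}

\begin{definition}[Plain system]
A system is \emph{plain} if $A$ is uniform, $B$ is constant, the input alphabet equals the source alphabet, $Y=X$, $d$ is the Hamming distortion, and the matrices $p(e|a)$ and $p(z|x)$ are rational. Its optimal equivocation rate is
\[
\Delta^*=\sup\{\Delta:(1,0,\Delta)\in\cR^*\}.
\]
\end{definition}

A plain system is specified by two finite matrices. In it, $B$ is a degraded version of $E$, and $Z$ is a degraded version of $Y$.

\subsection{Main Result}

\begin{theorem}[Inapproximability]
\label{th:main}
There is an algorithm which, given a Turing machine $\mathsf M$ and an integer $L\ge2$, outputs a plain system and an integer $\Delta_0\ge1$ such that
\begin{itemize}
\item if $\mathsf M$ halts, then $\Delta^*\ge L\Delta_0$;
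\item if $\mathsf M$ does not halt, then $\Delta^*\le\Delta_0$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:proof1}.
\end{IEEEproof}

\subsection{Consequences}

Call a real function $f$ of plain systems \emph{effective} if an algorithm, given the system, can list the rational numbers larger than $f$. Every computable function is effective. So is the maximum of an information expression over auxiliary variables of computably bounded cardinality, subject to finitely many non-strict inequalities between such expressions: one searches finer and finer grids with relaxed constraints, and uses compactness. The number of letters may be any computable function of the system. The infimum of a computable list of such maxima is effective too.

\begin{corollary}[Bounds]
\label{cor:bounds}
For every effective $f$ and every integer $L\ge1$, some plain system violates
\begin{equation}
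\label{eq:approx}
\Delta^*/L-L\ \le\ f\ \le\ L\Delta^*+L .
\end{equation}
In particular, $\cR^*$ has no single-letter or finite-letter characterization with computable cardinality bounds. Every effective outer bound is too large, and every effective inner bound too small, by an unbounded factor.
\end{corollary}
\begin{IEEEproof}
Suppose that~\eqref{eq:approx} always holds, and apply Theorem~\ref{th:main} with $4L^2$ in place of $L$. Then $f\ge3L\Delta_0$ if $\mathsf M$ halts, and $f\le2L\Delta_0$ otherwise. The machines that do not halt are those for which $f<3L\Delta_0$, so they could be enumerated. This is impossible.
\end{IEEEproof}

\begin{corollary}[Blocklength]
For every computable function $\nu$ from plain systems to positive integers and every $L\ge1$, there is a plain system in which all zero-distortion $(n,n)$-codes with $n\le\nu$ have equivocation rate less than $\Delta^*/L$.
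\end{corollary}
\begin{IEEEproof}
The encoders of these codes are bijections, and there are finitely many of them. Their best equivocation rate is therefore computable, and it is at most $\Delta^*$. Apply Corollary~\ref{cor:bounds}.
\end{IEEEproof}

\begin{remark}
Formulas whose auxiliary variables have unbounded alphabets, such as the first-order formulas of Li~\cite{li-fo}, need not be effective. Corollary~\ref{cor:bounds} does not exclude them. It shows that no algorithm could evaluate a correct one.
\end{remark}

\section{Interleaved Analog Scheme}
\label{sec:inter}

In this section, we describe a combinatorial problem about interleavers (Proposition~\ref{prop:pattern}) and a plain system whose optimal equivocation is governed by it (Theorem~\ref{th:inter}).

\subsection{Patterns and Interleavers}

\begin{definition}[Pattern]
A \emph{pattern} consists of an integer $\ell\ge2$, a simple graph $G$ on a set $[r]$ of \emph{labels}, and finitely many distinct paths $P_g$ of $G$ with $\ell$ edges each. Every edge of $G$ is declared a \emph{source edge} or a \emph{channel edge}. Each $P_g$ has a rational weight $\gamma_g$ and a set $\cM_g$ of \emph{marked} edges; these are source edges of $P_g$, and include its first and last edges. We require that
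\begin{enumerate}
\item[(P1)] $G$ has no cycle of length at most $2\ell$;
\item[(P2)] the source edges form a connected spanning subgraph of $G$;
\item[(P3)] $\sum_g|\gamma_g|\le1/2$.
\end{enumerate}
\end{definition}

An \emph{interleaver} of length $n$ is a family $\pi=(\pi_v)_{v\in[r]}$ of permutations of $[n]$. It acts on $[n]\times[r]$ by $\pi(i,v)=(\pi_v(i),v)$. It also defines a graph $G_\pi$ on $[n]\times[r]$, with $n$ edges of \emph{type} $uv$ for each edge $uv$ of $G$:
\begin{itemize}
\item if $uv$ is a source edge, $(i,u)$ is joined to $(i,v)$ for each $i$, and this edge is said to \emph{lie in letter $i$};
\item if $uv$ is a channel edge, $\pi^{-1}(j,u)$ is joined to $\pi^{-1}(j,v)$ for each $j$.
\end{itemize}
Thus $G_\pi$ is an $n$-fold covering of $G$, and every subtree of $G$ has $n$ vertex-disjoint lifts. A path or cycle of $G_\pi$ between two vertices of equal label projects to a closed non-backtracking walk, and such a walk contains a cycle of $G$. By (P1), it follows that
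\begin{equation}
\label{eq:girth}
\text{every connected subgraph of $G_\pi$ with at most $2\ell$ edges is a tree with distinct labels.}
\end{equation}

A lift of $P_g$ is \emph{closed} if its marked edges all lie in the same letter. The \emph{score} of $\pi$ is
\[
\Phi(\pi)=\frac1n\sum_g\gamma_g\,\#\{\text{closed lifts of }P_g\},
\]
and $\Phi^*$ is the supremum of the scores over all lengths and all interleavers.

\begin{proposition}[Hardness of the score]
\label{prop:pattern}
From a Turing machine $\mathsf M$ one can compute a pattern and rationals $\Phi_0<\Phi_1$ such that some interleaver has score at least $\Phi_1$ if $\mathsf M$ halts, while $\Phi^*\le\Phi_0$ otherwise.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:pattern}.
\end{IEEEproof}

\subsection{System Model}
\label{sec:model}

Fix a pattern, a rational $\delta\in(0,1/2]$ and an integer $b\ge1$. A \emph{letter} is a binary string made of $r$ \emph{slots}. The slot with label $v$ has $K_v=2(r+v)b$ bits, and its first $b$ bits are its \emph{head}. The sizes $K_v$ are distinct multiples of $2b$, and any two of them add up to more than the largest. Source and input symbols are letters, of $K=\sum_vK_v$ bits. The \emph{parity of type $uv$} of a letter is the bitwise modulo-two sum of the heads of its slots $u$ and $v$.

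Eve's side information on a source letter has two parts:
\begin{itemize}
\item for each slot, a uniformly random binary $(K_v/2)\times K_v$ matrix and its product with the slot (the \emph{hash} of the slot);
\item a random set $\Theta$ of source edges, and the parities of these types.
\end{itemize}
Writing $\theta_e$ for the indicator of $e\in\Theta$, the law of $\Theta$ is
\begin{equation}
\label{eq:theta}
p(\theta)=\prod_e\delta^{\theta_e}(1-\delta)^{1-\theta_e}\,
\Big[1+\sum_g\gamma_g\prod_{e\in\cM_g}\frac{\theta_e-\delta}{1-\delta}\Big].
\end{equation}
The bracket lies in $[1/2,3/2]$ by (P3). Expanding the product gives, for each set $C$ of source edges,
\begin{equation}
\label{eq:moments}
\Pr\{C\subseteq\Theta\}=\delta^{|C|}\Big(1+\sum_{g:\,\cM_g\subseteq C}\gamma_g\Big).
\end{equation}

Eve's channel shows her each slot of the input letter with probability $1/2$, and each parity whose type is a channel edge with probability $\delta$. She is told which ones she sees. All the choices listed are mutually independent, and we refer to those made for one letter as its \emph{state}. This defines a plain system.

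\subsection{General Statement}

Write $\vA=A^n$, and similarly $\vX$, $\vE$ and $\vZ$. The \emph{interleaved analog scheme} copies source slot $(i,v)$ into input slot $\pi(i,v)$. To express its performance, define for a tree $C$
\begin{equation}
\label{eq:mu}
\mu(C)=\sum_{C'}(-1)^{|C|-|C'|}\,2^{-|C'|-1},
\end{equation}
where $C'$ runs over the subtrees of $C$ that contain an endpoint of every edge of $C$. Let $q(\delta)=\sum_C\mu(C)\delta^{|C|}$, summed over the subtrees of $G$ with at most $\ell$ edges, and put
\[
\Lambda(\phi)=\frac K4-\frac{br}2+b\,q(\delta)+2^{-\ell-1}\delta^\ell\,b\,\phi .
\]

\begin{theorem}[Optimality of interleaving]
\label{th:inter}
From a pattern one can compute an integer $c\ge2$ such that the following holds for all $\delta\le1/c$ and all $b,n\ge1$.
\begin{enumerate}
\item[(i)] The scheme with interleaver $\pi$ achieves $H(\vA|\vE\vZ)\ge n\big[\Lambda(\Phi(\pi))-cb\delta^{\ell+1}\big]$.
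\item[(ii)] Let $\vX$ be any input with $H(\vA|\vX)\le n$, and let $J\subseteq[n]$ be a random set, with $(\vA,\vX,J)$ independent of the states. Then
\begin{equation}
\label{eq:converse}
H(\vA|\vE,\vZ,X_{J^c})\le\bE|J|\,\big[\Lambda(\Phi^*)+cb\delta^{\ell+1}\big]+cn .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:proof2}.
\end{IEEEproof}

We pause to interpret this statement. The hashes and the erasures impose a penalty $\eta$ on any code that breaks up slots. The parities reward a high score, but only at order $\delta^\ell$. A code might hope to gain more from the parities than it loses through $\eta$. We show that it gains only $O(\delta\eta)$, and this linear dependence on $\eta$ is what makes a term of order $\delta^\ell$ visible. Taking $J=[n]$ in~(ii) determines $\Delta^*$ up to $O(b\delta^{\ell+1}+1)$. General sets $J$ will serve to turn an additive gap into a multiplicative one.

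\section{Proof of Theorem~\ref{th:inter} (Optimality of Interleaving)}
\label{sec:proof2}

Throughout, the constants in $O(\cdot)$ depend only on the pattern and can be computed from it. They never depend on $n$, $b$, $\delta$ or the code. Sections~\ref{sec:prelim}--\ref{sec:parities} work under the hypotheses of part~(ii).

\subsection{Preliminaries}
\label{sec:prelim}

The bold symbols $\vA_\cI$ and $\vX_Q$ refer to sets $\cI$ of source \emph{slots} and $Q$ of input \emph{slots}, and $w(\cdot)$ is the total number of bits in a set of slots. There are $O(n)$ slots and parities. Hence any random set of them has entropy $O(n)$, and $O(1)$ such sets can be added to either side of a conditional entropy at a cost of $O(n)$. We do so without further mention.

Since $H(\vX)\ge H(\vA)-n=nK-n$, we have $H(\vX|\vA)\le n$. Moreover, for all random sets $\cI$ and $Q$,
\begin{equation}
\label{eq:size}
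H(\vA_\cI)=\bE\,w(\cI)+O(n),\qquad H(\vX_Q)=\bE\,w(Q)+O(n).
\end{equation}
The upper bounds follow by counting bits, and the lower bounds by counting the bits in the remaining slots.

We shall use the following form of the usual privacy amplification and random binning argument (compare~\cite{bbcm,yag}).

\begin{lemma}[Hashing]
\label{lem:hash}
Let $S_1,\dots,S_m$ be random binary strings of fixed lengths, and let $U$ be a finite random variable. Let $\sh$ consist of matrices $\mathsf G_1,\dots,\mathsf G_m$ and of the products $\mathsf G_iS_i$. Here $\mathsf G_i$ is a uniformly random binary matrix with $\rho_i$ rows, and the matrices are independent of each other and of $(S^m,U)$. Then some set $R\subseteq[m]$, which is a function of $(S^m,U)$, satisfies
\[
H(S^m|U,\sh)\le H(S^m|U,S_R)-\bE\sum_{i\notin R}\rho_i+2m .
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:hash}.
\end{IEEEproof}

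Let $\omega=(\vA,\vX,J)$ and $\cJ=J\times[r]$. For a set $Q$ of input slots, put $\bar Q=Q\cup\cJ^c$. Let $T$ be the set of input slots shown to Eve, which is uniformly distributed, and let $W=(J,T,\vX_{\bar T})$. Let $\sh$ be the collection of all source hashes with their matrices. Let $F$ be the set of parities shown to Eve, and $\tau_t$ the value of parity $t$. The conditioning in~\eqref{eq:converse} is then equivalent to $(W,\sh,\tau_F)$. From~\eqref{eq:theta} and~\eqref{eq:moments}, for each fixed set $F_0$ of parities and each $t\notin F_0$,
\begin{equation}
\label{eq:F}
\Pr\{F=F_0\cup\{t\}\}\le6\delta\Pr\{F=F_0\},\qquad
\Pr\{F_0\subseteq F\}\le(3\delta/2)^{|F_0|}.
\end{equation}

\subsection{Penalty of a Code}

Apply Lemma~\ref{lem:hash} to the source slots with $U=W$. It gives a set $R$ of source slots, which is a function of $(\omega,T)$. Define the penalty $\eta$ by
\begin{equation}
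\label{eq:eta}
2\eta=H(\vA_R|W)+\big[\bE\,w(R^c)-H(\vA|W,\vA_R)\big].
\end{equation}
Both terms are nonnegative. We have
\begin{align}
H(\vA|W,\sh)
&\stackrel{(a)}{\le}H(\vA|W,\vA_R)-\tfrac12\bE\,w(R^c)+O(n)\notag\\
&\stackrel{(b)}{=}\tfrac12H(\vA|W)-\eta+O(n)\notag\\
&\stackrel{(c)}{\le}\tfrac K4\,\bE|J|-\eta+O(n),\label{eq:base}
\end{align}
where
\begin{itemize}
\item step $(a)$ is Lemma~\ref{lem:hash};
\item step $(b)$ uses~\eqref{eq:eta} and $H(\vA|W)=H(\vA_R|W)+H(\vA|W,\vA_R)$;
\item step $(c)$ uses $H(\vA|W)\le H(\vA|\vX)+\bE\,w(\bar T^c)\le n+\frac K2\bE|J|$.
\end{itemize}

Put $\xi=\eta+n$, and write $U\approx U'$ when $H(U|U')+H(U'|U)=O(\xi)$. The first term of~\eqref{eq:eta} gives $H(\vA_R|W)\le2\eta$. The second gives $I(\vA;W|\vA_R)\le2\eta$, because $H(\vA|\vA_R)\le\bE\,w(R^c)$. As $H(W|\vA)=O(n)$, we conclude that
\begin{equation}
\label{eq:equiv}
\vA_R\approx\vX_{\bar T}.
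\end{equation}

\subsection{Extraction of an Interleaver}

\begin{lemma}[Rigidity]
\label{lem:rigid}
There is an interleaver $\pi$, which is a function of $\omega$, such that
\[
\vA_{\pi^{-1}Q}\approx\vX_Q
\]
for every random set $Q\supseteq\cJ^c$ of input slots, whatever its joint law with $\omega$.
\end{lemma}

We use the following theorem of Friedgut, Kalai and Naor~\cite{fkn}, in which $\hat\chi$ denotes the Fourier transform under the uniform measure. There is an absolute constant $c_0$ such that every function $\chi:\{0,1\}^m\to\{0,1\}$ differs from one of the functions $0$, $1$, $x_j$, $1-x_j$ on a fraction at most $c_0\sum_{|S|\ge2}\hat\chi(S)^2$ of its inputs.

\begin{IEEEproof}
Write $R=R(T)$, leaving the dependence on $\omega$ implicit. Call a random set of input slots \emph{fair} if it is uniformly distributed given $\omega$. Relation~\eqref{eq:equiv} depends only on the law of $(\omega,T)$, so it holds with any fair set in place of $T$.

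\emph{1) Unions.} Take at most three fair sets $T_a$, coupled in any way. Then $\vA_{\bigcup R(T_a)}\approx\vX_{\bigcup\bar T_a}$, and~\eqref{eq:size} gives
\begin{equation}
\label{eq:union}
\bE\,w\Big(\bigcup_aR(T_a)\Big)=\bE\,w\Big(\bigcup_a\bar T_a\Big)+O(\xi).
\end{equation}
Since $w(\cI\sd\cI')=2w(\cI\cup\cI')-w(\cI)-w(\cI')$, it follows that
\begin{equation}
\label{eq:sd}
\bE\,w\big(R(T_1)\sd R(T_2)\big)=\bE\,w\big((T_1\sd T_2)\cap\cJ\big)+O(\xi).
\end{equation}

\emph{2) Each source slot follows one input slot.} For each $\omega$ and each source slot $i$, let $\chi_i(T)$ be the indicator of $i\in R(T)$. Obtain $T_2$ from a uniform $T_1$ by changing each membership independently with probability $\alpha$. Then
\[
\Pr\{\chi_i(T_1)\ne\chi_i(T_2)\,|\,\omega\}
=2\sum_S\hat\chi_i(S)^2\big(1-(1-2\alpha)^{|S|}\big).
\]
Twice the value at $\alpha=1/4$, minus the value at $\alpha=1/2$, equals $2\sum_{S\ne\emptyset}(1-2^{1-|S|})\hat\chi_i(S)^2$. This is at least $\sum_{|S|\ge2}\hat\chi_i(S)^2$. The main term on the right of~\eqref{eq:sd} is proportional to $\alpha$, so it cancels in the same combination. Therefore
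\[
\bE\sum_iw(\{i\})\sum_{|S|\ge2}\hat\chi_i(S)^2=O(\xi).
\]
Replace each $\chi_i$ by the function $\chi_i'$ supplied by~\cite{fkn}, and let $R'(T)=\{i:\chi_i'(T)=1\}$. Then
\begin{equation}
\label{eq:Rprime}
\bE\,w\big(R(T)\sd R'(T)\big)=O(\xi),
\end{equation}
so that~\eqref{eq:union} and~\eqref{eq:sd} also hold for $R'$.

Now put each input slot, independently and with probability $1/4$ each, in $T_1$ only, in $T_2$ only, in $T_3$ only, or in all three sets. These sets are fair, and their union is everything. If $\chi_i'$ is $0$ or $1-x_j$, then $i$ is missed by $\bigcup_aR'(T_a)$ with probability at least $1/4$. By~\eqref{eq:union}, such slots $i$ have expected total size $O(\xi)$. We reset $\chi_i'=1$ for them, which preserves~\eqref{eq:Rprime}. Each $\chi_i'$ is now either the constant $1$ or the indicator of $\varphi(i)\in T$, where $\varphi$ is a partial map depending only on $\omega$.

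\emph{3) The map $\varphi$ is almost an interleaver.} If $Q$ is a function of $\omega$, then $T$ and $T\sd Q$ are fair, and~\eqref{eq:sd} reads
\[
\bE\,w(\varphi^{-1}Q)=\bE\,w(Q\cap\cJ)+O(\xi).
\]
For an input slot $j$, let $e_j=w(\varphi^{-1}\{j\})-w(\{j\}\cap\cJ)$. Choosing $Q=\{j:e_j>0\}$ and then $Q=\{j:e_j<0\}$ gives $\bE\sum_j|e_j|=O(\xi)$.

Call $j$ \emph{bad} if $e_j\ne0$, in which case $|e_j|\ge2b$. Slots have at most $4rb$ bits, so the bad slots and their preimages have expected total size $O(\xi)$. Suppose that $j$ is not bad. If $j\notin\cJ$, it has no preimage. If $j\in\cJ$, then by the choice of the sizes $K_v$ its preimage is a single slot with the same label.

We can thus choose an interleaver $\pi$ with $\pi(i)=\varphi(i)$ whenever $\varphi(i)$ is defined and not bad. If $\varphi(i)$ is undefined and $\pi(i)$ is not bad, then $\pi(i)\notin\cJ$. Hence $R'(T)$ and $\pi^{-1}\bar T$ differ only at slots $i$ for which $\varphi(i)$ or $\pi(i)$ is bad. With~\eqref{eq:equiv} and~\eqref{eq:Rprime}, this proves the lemma for $Q=\bar T_1$, for any fair $T_1$.

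\emph{4) Arbitrary sets.} Let $\psi(Q)=H(\vX_Q,\vA_{\pi^{-1}Q})-\bE\,w(Q)$. By~\eqref{eq:size}, both $H(\vX_Q|\vA_{\pi^{-1}Q})$ and $H(\vA_{\pi^{-1}Q}|\vX_Q)$ equal $\psi(Q)+O(n)$. In particular, $\psi(Q)\ge-O(n)$. Conditioning on $Q_1$, $Q_2$ and their preimages, and using the submodularity of entropy, gives
\[
\psi(Q_1\cap Q_2)+\psi(Q_1\cup Q_2)\le\psi(Q_1)+\psi(Q_2)+O(n).
\]
So the property $\psi=O(\xi)$ passes from two sets to their union and their intersection. Given $Q\supseteq\cJ^c$, let $T_1$ be uniform and independent of $(\omega,Q)$, and let $T_2=T_1\sd Q^c$. The sets $T_1$, $T_2$, $T_3=T_1^c$ and $T_4=T_2^c$ are fair, and
\[
Q=(\bar T_1\cap\bar T_2)\cup(\bar T_3\cap\bar T_4).
\]
Hence $\psi(Q)=O(\xi)$.
\end{IEEEproof}

\subsection{Entropy of the Parities}
\label{sec:parities}

We now view the source slots as the vertices of $G_\pi$, each paired with its image under $\pi$. The edges of $G_\pi$ are then exactly the parities of the source and input letters. For a vertex set $\cI$, put $\vS_\cI=(\vA_\cI,\vX_{\pi\cI})$. By Lemma~\ref{lem:rigid} and~\eqref{eq:size}, whenever $\cI\supseteq\pi^{-1}\cJ^c$,
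\begin{equation}
\label{eq:S}
\vS_\cI\approx\vA_\cI\approx\vX_{\pi\cI},\qquad H(\vS_\cI)=\bE\,w(\cI)+O(\xi).
\end{equation}

A vertex is \emph{exposed} if it belongs to $\pi^{-1}\bar T$. The components of an edge set $F_0$ are taken on the full vertex set, and a component is \emph{dark} if it has no exposed vertex. Let $\kappa(F_0)$ be the number of dark components, and let $\rk(F_0)=\kappa(\emptyset)-\kappa(F_0)$. Adding an edge lowers $\kappa$ by one if it joins two distinct components of which at least one is dark. Otherwise it leaves $\kappa$ unchanged.

An edge $t\notin F_0$ is \emph{fresh for $F_0$} if adding it lowers $\kappa$ and its component in $F_0\cup\{t\}$ has at most $\ell$ edges. For fixed $t$ and $F_0$, this event depends only on $(\omega,T)$.

\begin{lemma}
\label{lem:fresh}
Let $F_0$ and $\Gamma$ be fixed disjoint sets of parities, all those in $\Gamma$ being of the same type. Then
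\[
H(\tau_\Gamma|W,\sh,\tau_{F_0})\ge b\sum_{t\in\Gamma}\Pr\{t\text{ is fresh for }F_0\}-O(\xi).
\]
\end{lemma}
\begin{IEEEproof}
Let $\Gamma'$ be the set of fresh elements of $\Gamma$. The components of the edges $t\in\Gamma'$ in the respective sets $F_0\cup\{t\}$ are pairwise disjoint trees. Indeed, two of them that met would form a connected graph with at most $2\ell$ edges and two edges of the same type, against~\eqref{eq:girth}.

For each $t\in\Gamma'$, choose a dark component $V_t$ of $F_0$ that contains an endpoint of $t$. Let $V$ be the union of the vertex sets of the $V_t$, and let $F'$ be the set of their edges. Root the tree formed by $V_t$ and $t$ at the other endpoint of $t$, which lies outside $V$. Each vertex of $V$ then has a depth in $[\ell]$ and an edge leading to its parent. These parent edges are exactly the elements of $F'\cup\Gamma'$, so $|V|=|F'|+|\Gamma'|$.

Let $U=(\vS_{V^c},J,T,F',\Gamma')$. It determines $W$, because $V$ has no exposed vertex. It also determines $\tau_{F_0\setminus F'}$, because those edges have no endpoint in $V$. Consequently
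\begin{equation}
\label{eq:two}
H(\tau_\Gamma|W,\sh,\tau_{F_0})\ge I(\vA;\tau_{\Gamma'}|U,\tau_{F'},\sh)
=H(\vA|U,\tau_{F'},\sh)-H(\vA|U,\tau_{F'\cup\Gamma'},\sh).
\end{equation}

\emph{First term.} The hash matrices are independent of $\vA$, and $H(U)=\bE\,w(V^c)+O(\xi)$ by~\eqref{eq:S}. Given $U$ and the matrices, the remaining data consist of $b|F'|$ parity bits and $\frac12w(V)$ hash bits. Hence
\begin{equation}
\label{eq:first}
H(\vA|U,\tau_{F'},\sh)\ge\bE\big[\tfrac12w(V)-b|F'|\big]-O(\xi).
\end{equation}

\emph{Second term.} The matrices are independent of $(\omega,T)$. So Lemma~\ref{lem:hash} gives a set $R_1$ such that, with $V'=V\setminus R_1$,
\begin{equation}
\label{eq:R1}
H(\vA|U,\tau_{F'\cup\Gamma'},\sh)\le H(\vA|U,\tau_{F'\cup\Gamma'},\vA_{R_1})-\tfrac12\bE\,w(V')+O(n).
\end{equation}
We bound the entropy on the right by describing $\vA$ in stages. Split $V'$ into $2\ell$ classes according to depth, and according to whether the parent edge is a source or a channel parity. Treat the classes in order of nondecreasing depth. Specifying all classes, their images under $\pi$ and their sets of parent edges costs $O(n)$ bits.

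At the start, $\vA_\cI$ is known for $\cI=V^c\cup R_1$, so $\vS_\cI$ costs $O(\xi)$ by~\eqref{eq:S}. Suppose that $\vS_\cI$ is known and that the next class is $P$. All parents of vertices in $P$ lie in $\cI$. The parent edges therefore reveal the heads of $\vA_P$ if they are source parities, and those of $\vX_{\pi P}$ if they are channel parities. A further $w(P)-b|P|$ bits complete $\vA_{\cI\cup P}$ or $\vX_{\pi(\cI\cup P)}$. Then $\vS_{\cI\cup P}$ costs $O(\xi)$ by~\eqref{eq:S}.

Summing over the classes, the entropy on the right of~\eqref{eq:R1} is at most $\bE[w(V')-b|V'|]+O(\xi)$. Every slot has at least $2b$ bits, so
\[
H(\vA|U,\tau_{F'\cup\Gamma'},\sh)\le\bE\big[\tfrac12w(V')-b|V'|\big]+O(\xi)
\le\bE\big[\tfrac12w(V)-b|V|\big]+O(\xi).
\]
Together with~\eqref{eq:two} and~\eqref{eq:first}, this gives the lower bound $b\,\bE|\Gamma'|-O(\xi)$.
\end{IEEEproof}

The next lemma reduces the error from $O(\xi)$ to $O(\delta\xi)$.

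\begin{lemma}
\label{lem:parities}
$H(\tau_F|W,\sh,F)\ge b\,\bE\rk(F)-O(b\delta^{\ell+1}\bE|J|)-O(\delta\xi)$.
\end{lemma}
\begin{IEEEproof}
Order the types. For a fixed set $F_0$ and a parity $t$, let $F_0^t$ be the set of elements of $F_0\setminus\{t\}$ whose type does not come after that of $t$. Define
\[
s(t,F_0)=\Big[b\Pr\{t\text{ is fresh for }F_0^t\}-H(\tau_t|W,\sh,\tau_{F_0^t})\Big]_+ .
\]
This number does not depend on whether $t\in F_0$. The parities $t\notin F_0$ of a given type all have the same set $F_0^t$. Apply Lemma~\ref{lem:fresh} to those among them with $s(t,F_0)>0$, use the subadditivity of entropy, and sum over the types. We obtain $\sum_{t\notin F_0}s(t,F_0)=O(\xi)$, uniformly in $F_0$. The first inequality in~\eqref{eq:F} then gives
\begin{equation}
\label{eq:short}
\bE\sum_{t\in F}s(t,F)\le6\delta\,\bE\sum_{t\notin F}s(t,F)=O(\delta\xi).
\end{equation}
Therefore
\begin{align*}
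H(\tau_F|W,\sh,F)
&\stackrel{(a)}{\ge}\sum_{F_0}\Pr\{F=F_0\}\sum_{t\in F_0}H(\tau_t|W,\sh,\tau_{F_0^t})\\
&\stackrel{(b)}{\ge}b\,\bE\,\#\{t\in F:t\text{ is fresh for }F^t\}-O(\delta\xi),
\end{align*}
where
\begin{itemize}
\item step $(a)$ uses the independence of $F$ and $(\omega,T,\sh)$, the chain rule in the order of the types, and the fact that conditioning does not increase entropy;
\item step $(b)$ uses~\eqref{eq:short}.
\end{itemize}

In a component of $F$ with at most $\ell$ edges, the types are distinct by~\eqref{eq:girth}. Adding its edges in the order of their types shows that its number of fresh edges equals its contribution to $\rk(F)$. Any other component contributes at most its number of vertices in $\pi^{-1}\cJ$. Each such vertex lies in a connected subgraph of $F$ with $\ell+1$ edges. For a given vertex this has probability $O(\delta^{\ell+1})$, by~\eqref{eq:F} and because degrees are bounded. There are $r|J|$ vertices in $\pi^{-1}\cJ$, and the lemma follows.
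\end{IEEEproof}

\subsection{End of Proof}

It remains to evaluate the rank. We have $\bE\kappa(\emptyset)=\frac r2\bE|J|$, and the following lemma gives $\bE\kappa(F)$.

\begin{lemma}[Counting]
\label{lem:count}
Fix an interleaver $\pi$ and a set $J\subseteq[n]$, and let $T$ and $F$ be random as above. If $\delta$ is below a threshold computable from the pattern, then
\[
\bE\kappa(F)\le|J|\big[q(\delta)+2^{-\ell-1}\delta^\ell\Phi^*+O(\delta^{\ell+1})\big].
\]
If $J=[n]$, then $\bE\kappa(F)=n\big[q(\delta)+2^{-\ell-1}\delta^\ell\Phi(\pi)+O(\delta^{\ell+1})\big]$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:count}.
\end{IEEEproof}

For part~(ii), we write
\begin{align*}
H(\vA|W,\sh,\tau_F)
&\stackrel{(a)}{\le}H(\vA|W,\sh)-H(\tau_F|W,\sh,F)+n\\
&\stackrel{(b)}{\le}\tfrac K4\bE|J|-b\,\bE\rk(F)+O(b\delta^{\ell+1}\bE|J|)-\eta+O(\delta\eta)+O(n)\\
&\stackrel{(c)}{\le}\bE|J|\,\big[\Lambda(\Phi^*)+O(b\delta^{\ell+1})\big]+O(n),
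\end{align*}
where
\begin{itemize}
\item step $(a)$ uses the independence of $F$ and $H(\tau_F|\vA,F)\le H(\vX|\vA)\le n$;
\item step $(b)$ combines~\eqref{eq:base} and Lemma~\ref{lem:parities};
\item step $(c)$ applies Lemma~\ref{lem:count} for each value of $\omega$, with $\delta$ so small that the term $O(\delta\eta)$ is at most $\eta$.
\end{itemize}

For part~(i), take $J=[n]$ and use the given interleaver. Given the states, Eve receives on average $nK/2$ bits from the exposed slots and $nK/4$ hash bits from the other slots. Add the parities of $F$ one at a time. A parity that does not lower $\kappa$ either closes a cycle or joins two components whose heads are all known. It is thus determined by the earlier data. Hence $H(\vA|\vE\vZ)\ge nK/4-b\,\bE\rk(F)$, and Lemma~\ref{lem:count} completes the proof of Theorem~\ref{th:inter}. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:main} (Inapproximability)}
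\label{sec:proof1}

Proposition~\ref{prop:pattern} and Theorem~\ref{th:inter} already give an additive gap. To make it multiplicative, we hand Eve just enough extra information to cancel the equivocation available when $\mathsf M$ does not halt.

\subsection{Construction}

Compute the pattern and $\Phi_0,\Phi_1$ from Proposition~\ref{prop:pattern}, and $c$ from Theorem~\ref{th:inter}. Put
\[
\Lambda_0=\Lambda(\Phi_0)+cb\delta^{\ell+1},\qquad
\epsilon=2^{-\ell-2}\delta^\ell(\Phi_1-\Phi_0).
\]
The ratio $\Lambda_0/b$ does not depend on $b$, and it tends to $K/(4b)>0$ as $\delta\to0$. We can therefore fix a rational $\delta\le1/c$ such that $\Lambda_0>0$ and $2c\delta^{\ell+1}\le\epsilon$. For every $b$, we then have
\begin{equation}
\label{eq:gap}
\Lambda(\Phi_1)-cb\delta^{\ell+1}\ge\Lambda_0+\epsilon b .
\end{equation}

The integer $b$ will be chosen last. Let $N=b^4$ and $\rho=\lceil N\Lambda_0\rceil$. In the final system, a source or input symbol consists of $N$ letters. Eve observes each letter as in Section~\ref{sec:model}, with independent states. In addition, her channel gives her a fresh uniformly random binary $\rho\times NK$ matrix, and its product with the whole input symbol. This system is plain.

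\subsection{Achievability When the Machine Halts}

Take an interleaver of some length $n$ with score at least $\Phi_1$. The disjoint union of $N$ copies of it has length $nN$ and the same score. It defines an $(n,n)$-code with zero distortion. The additional products lower the equivocation by at most $\rho$ bits per symbol. By Theorem~\ref{th:inter}(i) and~\eqref{eq:gap},
\begin{equation}
\label{eq:yes}
\Delta^*\ge N(\Lambda_0+\epsilon b)-\rho\ge\epsilon bN-1 .
\end{equation}

\subsection{Converse When the Machine Does Not Halt}

Take an $(n,m)$-code with $m\le(1+\varepsilon)n$ and distortion at most $\varepsilon$. Truncate its input to $n$ symbols, or pad it with constants, and call the result $\vX$. This does not decrease the equivocation. By Fano's inequality,
\[
H(\vA|\vX)\le n\big[h_2(\varepsilon)+2\varepsilon NK\big],
\]
where $h_2$ is the binary entropy function. For small $\varepsilon$ we thus have $H(\vA|\vX)\le n$, and hence $H(\vX|\vA)\le n$.

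Let $\Sigma$ collect the independent states of the $2nN$ source and input letters, and let $U$ be Eve's observation of these letters. Let $\sh'$ denote the additional matrices and products. Lemma~\ref{lem:hash}, applied to the $n$ input symbols, gives a set $R\subseteq[n]$ such that
\begin{equation}
\label{eq:amp}
H(\vA|U,\sh')\le H(\vX|U,\sh')+n\le H(\vA|U,X_R)-\rho\,\bE|R^c|+4n .
\end{equation}

The set $R$ depends on $\Sigma$, so Theorem~\ref{th:inter} does not apply yet. The dependence is weak, however:
\[
I(\Sigma;\vA,\vX,R)=I(\Sigma;R|\vA,\vX)\le n .
\]
Marton's inequality~\cite{marton} states that a law at relative entropy $\mathsf D$ bits from a product law on $m'$ coordinates can be coupled with it so that at most $\sqrt{m'\mathsf D/2}$ coordinates differ on average. Apply it to the conditional law of $\Sigma$ given each value of $(\vA,\vX,R)$, and use the concavity of the square root. We obtain states $\Sigma'$ with the same law as $\Sigma$ and independent of $(\vA,\vX,R)$. On average, they differ from $\Sigma$ in at most $n\sqrt N$ letters.

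Let $U'$ be the observation produced by $\Sigma'$. The observation of one letter, including its state, takes $O(b^2)$ bits. Listing the letters where the states differ, and the new observations there, shows that
\[
H(U'|U)\le2nN+O(b^2)\,n\sqrt N=O(nN).
\]

Now apply Theorem~\ref{th:inter}(ii) to the $nN$ letters, with states $\Sigma'$. Take for $J$ the set of letters in the symbols outside $R$. Since $\Phi^*\le\Phi_0$,
\[
H(\vA|U,X_R)\le H(\vA|U',X_R)+H(U'|U)\le N\Lambda_0\,\bE|R^c|+O(nN).
\]
Substituting in~\eqref{eq:amp} and using $\rho\ge N\Lambda_0$ gives
\begin{equation}
\label{eq:no}
\Delta^*\le c'N ,
\end{equation}
for an integer $c'\ge1$ that is computable from the pattern and does not depend on $b$.

\subsection{End of Proof}

Choose $b$ with $\epsilon b\ge Lc'+1$, and output the above system with $\Delta_0=c'N$. If $\mathsf M$ halts,~\eqref{eq:yes} gives $\Delta^*\ge L\Delta_0$. Otherwise,~\eqref{eq:no} gives $\Delta^*\le\Delta_0$. \hfill$\blacksquare$

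\section{Summary}
\label{sec:summary}

We have shown that the optimal equivocation rate in secure source-channel coding with side information cannot be approximated by any algorithm within any constant factor. The obstruction appears in the simplest configuration left open in~\cite{vps}: lossless transmission over a noiseless main channel, with side information at Eve alone. Of the four ways of ordering the side informations and the channels, three thus have single-letter solutions and the fourth has no computable one. No improvement of the digital or hybrid schemes, and no new converse, can close the gap in general, as long as the resulting bounds are effective.

The alphabets in our construction are very large and grow with the machine, and $\Delta^*$ is a small fraction of $H(A)$. The result therefore does not settle particular models, such as the binary and Gaussian examples of~\cite{vps} with side information at both receivers. We also do not know whether uncomputability persists for alphabets of fixed size.

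\appendices

\section{Proof of Lemma~\ref{lem:hash}}
\label{app:hash}

For a fixed set $\cI\subseteq[m]$, let $\rho(\cI)=\sum_{i\in\cI}\rho_i$. Let $p_\cI$ be the conditional probability, given $U$, of the realized value of $(S_i)_{i\in\cI}$. Let $R$ be a set that maximizes $p_\cI\,2^{-\rho(\cI^c)}$.

Fix the realized $(S^m,U)$. A sequence that agrees with $S^m$ exactly on $\cI$ has the same products as $S^m$ with probability $2^{-\rho(\cI^c)}$ over the matrices. Hence the conditional probability of the realized products, given $U$ and the matrices, has average over the matrices at most
\[
\sum_\cI p_\cI\,2^{-\rho(\cI^c)}\le2^m\,p_R\,2^{-\rho(R^c)} .
\]
By Jensen's inequality, the entropy of the products given $U$ and the matrices is at least $\bE[-\log p_R]+\bE\rho(R^c)-m$. This entropy equals $H(S^m|U)-H(S^m|U,\sh)$.

For each value of $U$, the numbers $2^{-m}p_\cI$ form a probability distribution on pairs made of a set $\cI$ and values on $\cI$. Therefore $H(S_R|U)\le\bE[-\log p_R]+m$. Finally, $H(S^m|U)=H(S_R|U)+H(S^m|U,S_R)$, because $R$ is a function of $(S^m,U)$. Combining these facts proves the lemma. \hfill$\blacksquare$

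\section{Proof of Proposition~\ref{prop:pattern}}
\label{app:pattern}

\subsection{Subgroup Tests}

A \emph{subgroup test}~\cite{bclv} on a finite set of generators is a rational probability distribution on finitely many challenges. A challenge is a finite set of words in the generators and their inverses, together with a Boolean predicate on its subsets. Let $\sigma$ assign a permutation of $[n]$ to each generator. Draw a challenge and a uniform point $x\in[n]$, and apply the predicate to the set of words of the challenge that fix $x$. The probability of acceptance is $\operatorname{val}(\sigma)$. Its supremum over $n$ and $\sigma$ is the \emph{sofic value} of the test.

We use the following result, established in~\cite[Corollary~7.5 and its proof]{bclv} on the basis of the main theorem of~\cite{bcv}. From a Turing machine $\mathsf M$ one can compute a test and a rational $\lambda>0$ such that the sofic value is $1$ if $\mathsf M$ halts, and at most $1-\lambda$ otherwise.

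Expand each predicate as a multilinear polynomial in the indicators of the words. This gives
\[
\operatorname{val}(\sigma)=a_0+\sum_ga_g\operatorname{fix}_\sigma(\mathcal K_g),
\]
where the $a_g$ are rational, each $\mathcal K_g$ is a nonempty list of nonempty words, and $\operatorname{fix}_\sigma(\mathcal K_g)$ is the fraction of points fixed by all of them. Allowing a zero coefficient, we may assume that there is at least one term. Choose $\ell\ge9$ which, for every $g$, is at least two more than twice the total length of the words in $\mathcal K_g$.

\subsection{Construction of the Pattern}

The channel edges will be oriented and pairwise vertex-disjoint. A channel edge $e$ from $u$ to $v$ lifts to edges from $(x,u)$ to $(\sigma_ex,v)$, where $\sigma_e=\pi_v^{-1}\pi_u$. By disjointness, the permutations $\sigma_e$ can be chosen freely. Source edges do not change the letter $x$.

\emph{1) Main paths.} For each $g$, build a path on new vertices, beginning with a marked source edge. Read the words of $\mathcal K_g$ one after another, each in the order in which its symbols act. For each symbol $s$ or $s^{-1}$, append a channel edge, oriented forward or backward respectively, and call it an \emph{occurrence} of $s$. Follow it with a source edge, which is marked if the symbol completes a word. Finally, append source edges up to length $\ell$ and mark the last one. Give the path weight $a_g$.

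Suppose that $\sigma_e=\sigma(s)$ for each occurrence $e$ of each generator $s$. Then the lift starting in letter $x$ is closed exactly when all the words of $\mathcal K_g$ fix $x$.

\emph{2) Ties.} On new vertices, add a \emph{master} channel edge for each generator and a \emph{relay} channel edge for each occurrence. Tie each occurrence to its relay, and each relay to the master of its generator.

To \emph{tie} $e=(u,v)$ to $e'=(u',v')$, attach new marked pendant source edges at $u$ and at $u'$. Join $v$ to $v'$ by a new path of $\ell-4$ source edges, called a \emph{link}. The two pendant edges, $e$, $e'$ and the link form a path with $\ell$ edges, to which we give weight $a=\max\{1,\max_g|a_g|\}$. Its fraction of closed lifts is $1-\operatorname{dist}(\sigma_e,\sigma_{e'})$, where $\operatorname{dist}$ is the normalized Hamming distance. Let $m$ be the number of ties.

\emph{3) Connectivity.} Add one more vertex, and join it to each existing vertex by a new path of $\ell+1$ source edges. This ensures (P2).

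To check (P1), note that a cycle through the last vertex has more than $2\ell$ edges. Without step~3 and without the links, the graph is a forest. Each link joins the tree of a relay to the tree of a main path or of a master, and no two links join the same pair of trees. Any other cycle therefore uses at least four links, and $4(\ell-4)>2\ell$.

\subsection{End of Proof}

If $\sigma_e=\sigma(s)$ for all occurrences, relays and masters of each $s$, the score is $\operatorname{val}(\sigma)-a_0+am$.

Conversely, given any interleaver, let $\sigma(s)$ be the permutation of the master of $s$. Replace $\sigma_e$ by $\sigma(s)$ for one occurrence $e$ of $s$ and for its relay. This changes the fraction of closed lifts of one main path by at most $\operatorname{dist}(\sigma_e,\sigma(s))$. By the triangle inequality, the two ties of the relay together gain at least $a\operatorname{dist}(\sigma_e,\sigma(s))$. So the score does not decrease. Repeating this for all occurrences shows that the original score is at most $\operatorname{val}(\sigma)-a_0+am$.

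Divide all the weights by $a'=2(am+\sum_g|a_g|)$ to ensure (P3). The proposition then holds with
\[
\Phi_0=\frac{1-\lambda-a_0+am}{a'},\qquad
\Phi_1=\frac{1-\lambda/2-a_0+am}{a'} .
\]
\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:count}}
\label{app:count}

Let $\cV=\pi^{-1}\cJ$, which has $|J|$ vertices of each label. We may assume that $J\ne\emptyset$. Let $\beta$ be the number of \emph{boundary} edges of $G_\pi$, namely those with exactly one endpoint in $\cV$.

\subsection{Expansion over Small Trees}

A component of $F$ that is not inside $\cV$ is never dark. By~\eqref{eq:F}, components with more than $\ell$ edges contribute $O(\delta^{\ell+1}|J|)$ to $\bE\kappa(F)$. Any other component inside $\cV$ is a tree $C'$, and it is dark with probability $2^{-|C'|-1}$. By inclusion--exclusion,
\[
\Pr\{C'\text{ is a component of }F\}=\sum_C(-1)^{|C|-|C'|}\Pr\{C\subseteq F\},
\]
where $C$ runs over the graphs obtained by adding to $C'$ edges that have an endpoint in $C'$. The terms with $|C|>\ell$ contribute $O(\delta^{\ell+1}|J|)$ in total, and the other $C$ are trees. Hence
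\begin{equation}
\label{eq:expand}
\bE\kappa(F)=\sum_C\mu_\cV(C)\Pr\{C\subseteq F\}+O(\delta^{\ell+1}|J|).
\end{equation}
The sum is over the subtrees of $G_\pi$ with at most $\ell$ edges, and $\mu_\cV$ is defined by~\eqref{eq:mu} with $C'$ restricted to lie inside $\cV$.

Such a tree $C$ is a lift of a subtree of $G$, by~\eqref{eq:girth}. If that subtree contains $\cM_g$, it contains both ends of $P_g$, and it equals $P_g$ by (P1). So~\eqref{eq:moments} gives $\Pr\{C\subseteq F\}=\delta^{|C|}$, unless $C$ is a closed lift of some $P_g$. In that case the probability is $\delta^\ell(1+\gamma_g)$. Also,
\[
\mu(P_g)=2^{-\ell-1}-2\cdot2^{-\ell}+2^{-\ell+1}=2^{-\ell-1}.
\]

\subsection{Effect of the Boundary}

An edge inside $\cV$ has $\mu_\cV=-3/4$, and a boundary edge has $\mu_\cV=-1/2$. Counting endpoints shows that $|G||J|-\beta/2$ edges lie inside $\cV$. Single edges therefore contribute $-\delta(\frac34|G||J|+\frac18\beta)$ to~\eqref{eq:expand}.

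A subtree of $G$ with at least two edges has $|J|-O(\beta)$ lifts inside $\cV$, and $O(\beta)$ lifts partly inside. Let $n_g$ be the number of closed lifts of $P_g$ inside $\cV$. We obtain
\begin{equation}
\label{eq:kappa}
\bE\kappa(F)=|J|\,q(\delta)+2^{-\ell-1}\delta^\ell\sum_g\gamma_gn_g
-\frac{\delta\beta}8+O(\delta^2\beta)+O(\delta^{\ell+1}|J|).
\end{equation}
If $J=[n]$, then $\beta=0$ and $\sum_g\gamma_gn_g=n\Phi(\pi)$. This proves the second claim.

In general, let $\cI$ be the set of source letters whose slots all belong to $\cV$. By (P2), every other source letter that meets $\cV$ contains a boundary edge. Hence $0\le|J|-|\cI|\le\beta$. Enlarge $\cI$ to a set $\cI'$ of size $|J|$, and extend the restriction of each $\pi_v$ to $\cI$ to a bijection from $\cI'$ to $J$. After renumbering, this is an interleaver of length $|J|$, and its graph agrees with $G_\pi$ on $\cI\times[r]$.

Both $\cV$ and $\cI'\times[r]$ have at most $r\beta$ vertices outside $\cI\times[r]$, and each vertex lies on at most one lift of each $P_g$. Therefore
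\[
\sum_g\gamma_gn_g\le|J|\Phi^*+O(\beta).
\]
Since $\ell\ge2$, the terms of~\eqref{eq:kappa} involving $\beta$ add up to at most $-\delta\beta/8+O(\delta^2\beta)$. This is nonpositive for small $\delta$, which proves the first claim. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{shannon} C.~E. Shannon, ``Communication theory of secrecy systems,'' \emph{Bell Syst. Tech. J.}, vol.~28, pp.~656--715, 1949.

\bibitem{wyner} A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, pp.~1355--1387, 1975.

\bibitem{ck} I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, 1978.

\bibitem{pr} V.~Prabhakaran and K.~Ramchandran, ``On secure distributed source coding,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2007.

\bibitem{vp} J.~Villard and P.~Piantanida, ``Secure multiterminal source coding with side information at the eavesdropper,'' arXiv:1105.1658.

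\bibitem{merhav} N.~Merhav, ``Shannon's secrecy system with informed receivers and its application to systematic coding for wiretapped channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~6, 2008.

\bibitem{vps} J.~Villard, P.~Piantanida, and S.~Shamai (Shitz), ``Secure transmission of sources over noisy channels with side information at the receivers,'' arXiv:1201.2315.

\bibitem{korner} J.~K\"orner, ``The concept of single-letterization in information theory,'' in \emph{Open Problems in Communication and Computation}. Springer, 1987.

\bibitem{hll} M.~Huang, Y.~Liu, and Y.~Liu, ``Sub-optimality of Marton's inner bound for the two-receiver broadcast channel,'' arXiv:2608.19869.

\bibitem{epg} D.~Elkouss and D.~P\'erez-Garc\'ia, ``Memory effects can make the transmission capability of a communication channel uncomputable,'' \emph{Nature Commun.}, vol.~9, 2018.

\bibitem{bsp} H.~Boche, R.~F. Schaefer, and H.~V. Poor, ``Shannon meets Turing: Algorithmic computability of the capacities of finite state channels,'' \emph{Commun. Inf. Syst.}, vol.~20, 2020.

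\bibitem{agarwal} M.~Agarwal, ``Non-existence of certain kind of finite-letter mutual information characterization for a class of time-invariant Markoff channels,'' preprint, 2018.

\bibitem{mestel} D.~Mestel, ``Beware of Greeks bearing entanglement? Quantum covert channels, information flow and non-local games,'' arXiv:2202.02069.

\bibitem{li} C.~T. Li, ``Undecidability of network coding, conditional information inequalities, and conditional independence implication,'' arXiv:2205.11461.

\bibitem{ky} L.~K\"uhne and G.~Yashfe, ``On entropic and almost multilinear representability of matroids,'' preprint, 2022.

\bibitem{yashfe} G.~Yashfe, ``On the recognition problem for limits of entropy functions,'' arXiv:2509.06302.

\bibitem{bclv} L.~Bowen, M.~Chapman, A.~Lubotzky, and T.~Vidick, ``The Aldous--Lyons conjecture I: Subgroup tests,'' arXiv:2408.00110.

\bibitem{bcv} L.~Bowen, M.~Chapman, and T.~Vidick, ``The Aldous--Lyons conjecture II: Undecidability,'' arXiv:2501.00173.

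\bibitem{mip} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright, and H.~Yuen, ``$\mathsf{MIP}^*=\mathsf{RE}$,'' arXiv:2001.04383.

\bibitem{fkn} E.~Friedgut, G.~Kalai, and A.~Naor, ``Boolean functions whose Fourier transform is concentrated on the first two levels,'' \emph{Adv. Appl. Math.}, vol.~29, pp.~427--437, 2002.

\bibitem{marton} K.~Marton, ``A simple proof of the blowing-up lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, no.~3, pp.~445--446, 1986.

\bibitem{li-fo} C.~T. Li, ``First-order theory of probabilistic independence and single-letter characterizations of capacity regions,'' arXiv:2108.07324.

\bibitem{bbcm} C.~H. Bennett, G.~Brassard, C.~Cr\'epeau, and U.~M. Maurer, ``Generalized privacy amplification,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, no.~6, 1995.

\bibitem{yag} M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~11, 2014.

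\end{thebibliography}

\end{document}
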